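# A one-lemma proof of the continuity of Fréchet means in infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaffe proved that Fréchet $p$-mean sets are stable under weak convergence of measures with convergent $(p-1)$-th moments, in every separable metric space admitting a "weak convergence". We give a self-contained proof of about one page. A single rescaled Fatou inequality prevents approximate means from escaping to infinity, identifies their weak limit, and upgrades weak convergence to metric convergence. The only theorem of measure theory used is monotone convergence. The proof also shows that separability is unnecessary.

## 1. The theorem

Let $(X,d)$ be a metric space and let $p\ge1$, with the convention $0^0=1$. Let $\mathcal P_{p-1}$ be the set of Borel probability measures $\mu$ on $X$ such that $\int d(z,y)^{p-1}\,d\mu(y)<\infty$ for all $z\in X$. We write $\mu_n\to\mu$ in $\mathcal P_{p-1}$ if

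$$\int g\,d\mu_n\to\int g\,d\mu$$

for every bounded continuous $g$, and also for $g=d(z,\cdot)^{p-1}$ for every $z\in X$. This is convergence in the topology $\tau_{\mathrm w}^{p-1}$ of [J].

For $\mu\in\mathcal P_{p-1}$ and $\varepsilon\ge0$, put

$$W(\mu,x,z)=\int\big(d(x,y)^p-d(z,y)^p\big)\,d\mu(y),$$

$$M(\mu;\varepsilon)=\{x\in X:\ W(\mu,x,z)\le\varepsilon\text{ for all }z\in X\}.$$

The integral is finite because $|t^p-s^p|\le p|t-s|(t^{p-1}+s^{p-1})$ for $s,t\ge0$. The set of *Fréchet $p$-means* of $\mu$ is $M(\mu)=M(\mu;0)$.

Following [J, Definition 2.1], a *weak convergence* for $(X,d)$ is a rule $x_n\rightharpoonup x$ that assigns at most one limit to each sequence, is preserved under subsequences, and satisfies three axioms:

- **(W1)** Every bounded sequence has a weakly convergent subsequence.
- **(W2)** If $x_n\rightharpoonup x$, then $d(x,y)\le\liminf_n d(x_n,y)$ for all $y\in X$.
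- **(W3)** If $x_n\rightharpoonup x$ and $d(x_n,y)\to d(x,y)$ for some $y\in X$, then $d(x_n,x)\to0$.

**Theorem.** *Let $(X,d)$ be a metric space admitting a weak convergence, let $p\ge1$, and let $\mu_n\to\mu$ in $\mathcal P_{p-1}$. Suppose that the points $x_n\in X$ satisfy*

$$\limsup_{n\to\infty}W(\mu_n,x_n,z)\le0\qquad\text{for every }z\in X. \tag{1}$$

*Then $\{x_n\}$ is relatively compact in $(X,d)$, and every subsequential limit lies in $M(\mu)$.*

Condition (1) holds whenever $x_n\in M(\mu_n;\varepsilon_n)$ with $\varepsilon_n\to0$. That case, for separable $X$, is Jaffe's main theorem [J, Theorem 3.7].

## 2. Previous work and what is new

Ziezold [Z] showed that, in a separable metric space, cluster points of empirical Fréchet means are population means. Schötz [S] proved one-sided Hausdorff convergence of empirical mean sets under $p-1$ moments when closed balls are compact. Evans and Jaffe [EJ] conjectured that Schötz's result should follow from a continuity theorem for measures. Jaffe's theorem is such a result, and it also covers many infinite-dimensional spaces. His is the only earlier proof of the full statement that I know.

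The closest shorter argument is that of Le Gouic and Loubes [LL], for Wasserstein spaces and under convergence of $p$-th moments. It passes to the limit by Skorokhod representation. It obtains boundedness from the triangle inequality for the $p$-Wasserstein distance, which gives no information when only $p-1$ moments are finite. Under the weaker moment assumption, [J] needs a separate and much longer boundedness lemma, adapted from Blanchard and Jaffe [BJ].

**The contribution of this note is to derive boundedness, minimality and metric convergence from one inequality**, the Lemma below, by varying a scale $a_n$ and a test point $z$.

| Task | Proof in [J] | Proof here |
|---|---|---|
| Control of tails | Uniform integrability (Lemma 3.4, proof omitted) | Not needed |
| Boundedness | Lemma 3.5: split the integral and estimate each part | The Lemma with $a_n=1+d(x_n,z)$ |
| The weak limit is a mean | Fatou's lemma, joint continuity of $W$ from [EJ], and replacement of $\mu$ by $\mu_n$ at the moving points $x_n$ | The Lemma with $a_n$ constant |
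| Metric convergence | Fatou's lemma along every subsequence, then an uncountable intersection of closed sets of full measure | Put $z=x$ in the previous step |

The replacement in the third row needs more than joint continuity, because at that stage $x_n$ is only known to converge weakly. For the Bures–Wasserstein space, [JS] justifies it by Skorokhod representation and uniform integrability. Our proof does not make this replacement. As by-products, it removes separability and allows the pointwise hypothesis (1).

**Credit for ideas.** The Lemma is an instance of Fatou's lemma for weakly converging measures; see Serfozo [Se] and, for equicontinuous integrands, Feinberg, Kasyanov and Liang [FKL]. We prove it directly, by adding a truncation to the textbook proof of Fatou's lemma. Dividing a loss by its growth rate to rule out escape to infinity appears in Huber's consistency proof for M-estimators [H]. The overall scheme is the direct method, as in [J]. The final step, which tests against the limit itself and selects a single point $y$, follows [LL]. No result of these papers is assumed below.

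## 3. The proof

**Lemma.** *Let $(X,d)$ be any metric space and let $\mu_n\to\mu$ in $\mathcal P_{p-1}$. For any points $z,x_1,x_2,\ldots\in X$ and any real numbers $a_n\ge1+d(x_n,z)$,*

$$\int\liminf_{n\to\infty}\frac{d(x_n,y)^p-d(z,y)^p}{a_n^p}\,d\mu(y)\ \le\ \liminf_{n\to\infty}\frac{W(\mu_n,x_n,z)}{a_n^p}. \tag{2}$$

*Proof.* Put

$$u_n=\frac{d(x_n,\cdot)}{a_n},\qquad v_n=\frac{d(z,\cdot)}{a_n},\qquad f_n=u_n^p-v_n^p,\qquad h=p\,d(z,\cdot)^{p-1}.$$

The triangle inequality gives $|u_n-v_n|\le1$. Hence, by convexity of $t\mapsto t^p$,

$$f_n\ \ge\ p\,v_n^{p-1}(u_n-v_n)\ \ge\ -h.$$

On the ball of radius $R$ about $z$, the functions $u_n$ and $v_n$ are $1$-Lipschitz with values in $[0,1+R]$. So every $f_n$ is $2p(1+R)^{p-1}$-Lipschitz there, and the same is true of $\inf_{n\ge m}f_n$. Therefore

$$g_m=\min\Big\{m,\ h+\inf_{n\ge m}f_n\Big\}$$

is nonnegative, bounded and continuous. Since $g_m\le h+f_n$ for $n\ge m$, the definition of $\mu_n\to\mu$ gives

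$$\int g_m\,d\mu=\lim_n\int g_m\,d\mu_n\le\int h\,d\mu+\liminf_n\int f_n\,d\mu_n .$$

As $m\to\infty$, the functions $g_m$ increase to $h+\liminf_n f_n$. Apply monotone convergence and subtract the finite number $\int h\,d\mu$. ∎

*Proof of the Theorem.* The hypotheses pass to subsequences. It therefore suffices to find one subsequence of $(x_n)$ that converges in $d$ to a point of $M(\mu)$: every subsequence will then have such a further subsequence, which gives both assertions. By (1) and $a_n\ge1$, the right side of (2) is always at most $0$.

**Step 1: there is a bounded subsequence.** Otherwise $d(x_n,z)\to\infty$ for a fixed $z$. Take $a_n=1+d(x_n,z)$. For every $y$ we have $d(x_n,y)/a_n\to1$ and $d(z,y)/a_n\to0$. So (2) gives $1\le0$, a contradiction.

**Step 2: the weak limit is a mean.** By Step 1 and (W1), we may pass to a subsequence and assume that $(x_n)$ is bounded and $x_n\rightharpoonup x$. By (W2),

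$$\ell(y):=\liminf_n d(x_n,y)\ \ge\ d(x,y)\qquad\text{for all }y\in X.$$

For any $z\in X$, apply (2) with the constant scale $a_n=1+\sup_k d(x_k,z)$. This gives

$$W(\mu,x,z)\ \le\ \int\big(\ell(y)^p-d(z,y)^p\big)\,d\mu(y)\ \le\ 0. \tag{3}$$

Hence $x\in M(\mu)$.

**Step 3: a subsequence converges in $d$.** Put $z=x$ in (3). The integrand is nonnegative and its integral is at most $0$, so $\ell(y)=d(x,y)$ for some $y$. By the definition of $\ell(y)$, we have $d(x_n,y)\to d(x,y)$ along a further subsequence. That subsequence still converges weakly to $x$, so by (W3) it converges to $x$ in $d$. ∎

## 4. Consequences and remarks

The existence, compactness and continuity statements of [J, Corollaries 3.9 and 3.10] follow, now without separability.

**Corollary.** *Let $(X,d)$ admit a weak convergence. Then $M(\mu)$ is nonempty and compact for every $\mu\in\mathcal P_{p-1}$. If $\mu_n\to\mu$ in $\mathcal P_{p-1}$ and $0\le\varepsilon_n\to0$, then*

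$$\sup_{x\in M(\mu_n;\varepsilon_n)}d\big(x,M(\mu)\big)\to0.$$

*Proof.* Fix $o\in X$ and choose $x_n$ with $W(\mu,x_n,o)\to\inf_xW(\mu,x,o)\in[-\infty,0]$. Since

$$W(\mu,x_n,z)=W(\mu,x_n,o)-W(\mu,z,o),$$

condition (1) holds with $\mu_n=\mu$. The Theorem then produces a point of $M(\mu)$. Applied with $\mu_n=\mu$ to an arbitrary sequence in $M(\mu)$, it shows that $M(\mu)$ is compact.

If the last assertion failed, there would be $\delta>0$ and, along a subsequence, points $x_n\in M(\mu_n;\varepsilon_n)$ with $d(x_n,M(\mu))\ge\delta$. This contradicts the Theorem. ∎

**Remark 1 (moments at one point).** Convergence in $\mathcal P_{p-1}$ is sometimes defined by requiring moment convergence at only one point $o$. The proof covers this definition directly. In the Lemma, replace $h$ by $C(1+d(o,\cdot)^{p-1})$, with $C$ large enough that this function dominates $p\,d(z,\cdot)^{p-1}$.

**Remark 2 (without (W3)).** Steps 1 and 2 use only (W1) and (W2). Under these two axioms, every subsequence of $(x_n)$ has a further subsequence converging weakly to a point of $M(\mu)$; compare [J, Remark 3.8].
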